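\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,cite,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand\NP{\ensuremath{\mathsf{NP}}}

\title{A Polynomial Kernel and Faster Parameterized\\ Algorithms for 1-Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that 1-planarity has a kernel of size $O(k^4)$ when parameterized by the cyclomatic number $k$, and can be tested in time $O(n+2^{O(k^{3/2}\log k)})$. The best previous kernel was exponential, and the best previous time bound was doubly exponential. We also reduce the dependence of the running time on the vertex cover number $k$ from $2^{O(k^2)}$ to $2^{O(k)}$, and on the tree-depth $d$ from $2^{2^{O(d^2)}}$ to $2^{2^{O(d)}}$. The last bound is optimal unless every problem in \NP{} can be solved in time $2^{n^{o(1)}}$.
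\end{abstract}

\section{Introduction}

A graph is \emph{1-planar} if it has a drawing in which no edge is crossed more than once. These graphs go back to Ringel~\cite{Rin} and are now among the most studied generalizations of planar graphs~\cite{KLM}. Recognizing them is \NP-complete~\cite{GB,KM}. It remains so for graphs that become planar when one edge is deleted~\cite{CM}, for graphs of bounded bandwidth~\cite{BCE}, and for graphs of pathwidth at most four~\cite{GKO}.

Bannister, Cabello, and Eppstein~\cite{BCE} found three parameters for which recognition is fixed-parameter tractable. Their algorithms take time $O(n+2^{O(k^2)})$ for vertex cover number $k$, time $O(n2^{2^{2d^2+O(d)}})$ for tree-depth $d$, and time $O(n+2^{O((3k)!)})$ for cyclomatic number $k$. Gima, Kobayashi, and Okada~\cite{GKO} extended these results to drawings with several crossings per edge, and Firbas~\cite{Fir} studied straight-line drawings. Firbas also reduced the size of the kernel for the cyclomatic number from factorial to $O(k8^k)$, which gives a running time of $O(n+2^{O(k8^k)})$. As far as we know, this is the only one of the three bounds to have been improved.

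In this paper we improve all three. Our main result is a polynomial kernel for the cyclomatic number, with $O(k^4)$ edges, and with it an algorithm taking time $O(n+2^{O(k^{3/2}\log k)})$. For the vertex cover number we obtain time $O(n+2^{O(k)})$, matching the bound $2^{O(n)}$ known for arbitrary graphs. For tree-depth we obtain time $O(n2^{2^{O(d)}})$, and we show that $O(d)$ cannot be replaced by $o(d)$ under a weak complexity assumption. Like the earlier kernels for the cyclomatic number, ours works by shortening paths of degree two vertices. We show that $O(k^3)$ edges per path are enough and, in an appendix, that $\Omega(k^2/\log k)$ are sometimes needed. We have not closed this gap.

The kernel rests on a topological theorem of independent interest. Suppose that every edge of a graph with $n$ vertices and $m$ edges is given its own limit on how many times it may be crossed. We prove that if the limits can be met at all, then they can be met by a drawing with $O(nm^2)$ crossings. This contrasts with the problem in which one prescribes which \emph{pairs} of edges may cross. There the number of crossings can be bounded by an exponential function~\cite{SS}, and exponentially many are sometimes necessary~\cite{KrM}.

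Throughout, we draw graphs on the sphere, with finitely many crossings, all of them transversal, and no triple points. We allow adjacent edges to cross. This does not change the class of 1-planar graphs, because such crossings are absent from a 1-planar drawing with the fewest crossings. In subproblems we mark some edges as \emph{uncrossable}, and a 1-planar drawing must then leave those edges uncrossed. We reject at once any input with more than $4n$ edges, since it cannot be 1-planar~\cite{PT}.

\section{Vertex cover number}

A \emph{vertex cover} is a set of vertices that includes an endpoint of every edge, and the \emph{vertex cover number} is the minimum size of such a set. The known kernels for this parameter have quadratic size~\cite{BCE,GKO}. We replace the kernel by $2^{O(k)}$ instances of linear size. We begin with an exact algorithm that will serve for all three parameters.

Consider a 1-planar drawing of a connected graph $G$. An \emph{item} of the drawing is an uncrossed edge or a pair of edges that cross. A \emph{corner} is a pair of edge ends that are consecutive around a vertex. The \emph{corner graph} has a node for each item and an edge for each corner, joining the items that contain the two ends. It is a plane multigraph of maximum degree at most eight: place each node at the crossing or midpoint of its item, and draw each corner alongside its two half-edges. Each vertex $v$ of $G$ lies in a face of the corner graph that is incident with all the items at $v$. The \emph{width} of the drawing is the cutwidth of its corner graph. That is, it is the least $w$ for which the items can be ordered so that at most $w$ corners join any prefix to the remaining items.

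A \emph{bridge} of a vertex set $S$ is either an edge with both ends in $S$, or a component of $G-S$ together with its edges to $S$. Its \emph{attachments} are the vertices of $S$ that it touches.

\begin{lemma}\label{lem:dp}
Let $G$ be a connected graph with $N\ge2$ edges, some of which may be uncrossable. Let $w\ge1$, and suppose that every set of at most $w$ vertices has at most $b$ bridges. In time $2^bN^{O(w)}$ we can either find a 1-planar drawing of $G$ or determine that it has no 1-planar drawing of width at most $w$.
\end{lemma}

The algorithm adds one item at a time and certifies planarity by counting faces. The proof is in Appendix~\ref{app:dp}.

A planar graph with $N$ nodes and bounded degree has cutwidth $O(\sqrt N)$~\cite{DV}, and the same follows for multigraphs by subdividing edges. So every 1-planar drawing of a connected graph with $N$ edges has width $O(\sqrt N)$. Taking $b=N$ in Lemma~\ref{lem:dp} recovers the $2^{O(N)}$ time bound of~\cite{BCE}.

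Now let $C$ be a vertex cover of size $k$. Each vertex of degree two outside $C$ is the middle of a two-edge path between vertices of $C$. We call the set of all such paths with a given pair of ends a \emph{bundle}. The first bound in the next lemma is known, with a better constant~\cite{BW}, and the second appears in~\cite{BCE}.

\begin{lemma}\label{lem:vc-count}
If $G$ is 1-planar, then at most $8k$ vertices outside $C$ have degree three or more, and there are at most $9k$ bundles.
\end{lemma}

\begin{proof}
Take a drawing in which adjacent edges do not cross, and choose three edges at each vertex outside $C$ of degree at least three. Each of the resulting stars crosses at most three others, so the stars can be divided into four classes with no crossings within a class. A class of $t$ stars is a planar bipartite graph, so $3t\le 2(k+t)$ and $t\le 2k$. Similarly, choose one path from each bundle. These paths can be divided into three classes with no crossings within a class, and each class is a subdivision of a simple planar graph on $C$.
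\end{proof}

\begin{lemma}\label{lem:vc-bundles}
In a 1-planar drawing of $G$ with the fewest crossings, the bundles that have no uncrossed path contain at most $18k$ paths in total.
\end{lemma}

\begin{proof}
Consider such a bundle, with ends $u$ and $v$ and with $i$ paths. No edge at $u$ or $v$ crosses a path $uzv$ of the bundle. For if an edge $e$ at $u$ did so, it would cross $zv$. We could then redraw the path alongside $e$ from $u$ to the crossing, and along its old route from there to $v$, leaving it uncrossed and reducing the number of crossings. In particular, the paths of the bundle do not cross each other, and they divide the sphere into $i$ regions.

Each path of the bundle is crossed by an edge with an endpoint in $C\setminus\{u,v\}$. That edge has no other crossing, so this endpoint is in a region bordering the path. Hence at least $i/2$ of the regions contain a vertex of $C$. For each such region, select the path that precedes it clockwise around $u$. Any two selected paths of the bundle form a closed curve with a vertex of $C$ on each side.

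Do this for every bundle without an uncrossed path, and divide the selected paths into three classes with no crossings within a class. Each class forms a loopless plane multigraph on $C$ in which every cycle of length two has vertices on both sides. By Euler's formula it has at most $3k$ edges. So at most $9k$ paths are selected, and they are at least half of the paths being counted.
\end{proof}

\begin{theorem}\label{thm:vc}
The 1-planarity of an $n$-vertex graph with vertex cover number $k$ can be tested in time $O(n+2^{O(k)})$.
\end{theorem}

\begin{proof}
Let $C$ be the set of endpoints of a maximal matching, so that $|C|\le 2k$. Delete the vertices outside $C$ of degree at most one, find the bundles by radix sort, and reject if a bound of Lemma~\ref{lem:vc-count} fails for $C$. This takes linear time.

Next, try each of the $2^{O(k)}$ sets of bundles. Replace each bundle in the set by a single path of two uncrossable edges, and discard the choice if the other bundles contain more than $18|C|$ paths. The resulting graph has $O(k)$ vertices, so it can be tested in time $2^{O(k)}$. If $G$ is 1-planar, then some choice succeeds by Lemma~\ref{lem:vc-bundles}. Conversely, a drawing for any choice extends to $G$, by placing the missing paths of each bundle beside its uncrossed path.
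\end{proof}

\section{Tree-depth}

The \emph{tree-depth} of the empty graph is zero, and that of a disconnected graph is the maximum over its components. For a connected graph $G$ it is one more than the minimum tree-depth of $G-v$ over all vertices $v$. Tree-depth does not increase when taking minors, and in a graph of tree-depth at most $d$ every path has fewer than $2^d$ vertices~\cite{NO}. It can be computed in time $2^{O(d^2)}n$~\cite{RRSS}. In this section we write $L=2^d$.

The algorithm of~\cite{BCE} splits the input into graphs of size $2^{O(d^2)}$ and spends exponential time on each. Our first two lemmas adapt its two reduction arguments (see also~\cite{GKO,Fir}), so that they apply to arbitrary vertex sets. The saving comes from the third lemma, which shows that the width of a drawing is much smaller than this size bound.

\begin{lemma}\label{lem:split}
Let $G$ be biconnected with tree-depth at most $d$, and suppose that $\{u,v\}$ has more than $2L$ bridges. Then $G$ is 1-planar if and only if, for every bridge $B$ of $\{u,v\}$ other than the edge $uv$, the graph formed by adding an uncrossable edge $uv$ to $B$ is 1-planar.
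\end{lemma}

\begin{proof}
If these graphs are all 1-planar, then each bridge has a drawing with $u$ and $v$ on a common face, and these drawings can be placed side by side.

Conversely, take a 1-planar drawing of $G$ and restrict it to $B$. We must show that $u$ and $v$ share a face of the restriction. Let $P$ be the plane graph obtained from it by turning crossings into vertices and then deleting $u$ and $v$. If $u$ and $v$ share no face, then some cycle $Z$ of $P$ separates them.

Fix a vertex $r$ of the connected graph $B-\{u,v\}$. For each vertex of $P$, choose a walk to it from $r$ in $P$ that runs along at most $L-1$ edges of $B$. Each edge of $Z$, together with the walks to its ends, forms a closed walk along at most $2L-1$ edges of $B$. These closed walks sum to $Z$ modulo two, so one of them separates $u$ from $v$. Each of the at least $2L$ other bridges contains a path from $u$ to $v$, which must cross this walk. Some edge of $B$ is then crossed twice, a contradiction.
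\end{proof}

\begin{lemma}\label{lem:bridges}
Let $G$ be a biconnected 1-planar graph of tree-depth at most $d$, in which every pair of vertices has at most $2L$ bridges. Then, for every $w\ge1$, each set of at most $w$ vertices has at most $2Lw^3$ bridges. Moreover, $G$ has $2^{O(d^2)}$ edges.
\end{lemma}

\begin{proof}
A set of at most one vertex has a single bridge. For a larger set $S$, every bridge has at least two attachments, and a bridge with exactly two is also a bridge of that pair.

Now fix three vertices of $S$. Each bridge attached to all three contains a tree that has them as its leaves and has at most $2L-1$ edges. In a 1-planar drawing, each of these trees crosses at most $2L-1$ others, so they can be divided into $2L$ classes with no crossings between trees of the same class. Three trees in one class would give a planar graph with a $K_{3,3}$ minor. So there are at most $4L$ such bridges, and $S$ has at most $2L\binom w2+4L\binom w3\le 2Lw^3$ bridges in all.

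In the recursive definition of tree-depth, the components that appear at any step are components of $G-S$ for a set $S$ of at most $d$ vertices. The recursion therefore has depth at most $d$ and branches at most $2Ld^3$ ways, which gives the size bound.
\end{proof}

\begin{lemma}\label{lem:td-width}
If a connected graph has $N\ge 2$ edges and tree-depth at most $d$, then each of its 1-planar drawings has width $O(L\log N)$.
\end{lemma}

\begin{proof}
Fix a vertex $r$, and take the face of the corner graph containing $r$ as the outer face. Peel the corner graph in rounds, each time deleting all the nodes on the outer face. We claim that the items at a vertex $v$ at distance $i$ from $r$ are deleted within $i+1$ rounds. This is clear for $i=0$. For $i>0$, the item containing the last edge of a shortest path from $r$ to $v$ is deleted within $i$ rounds, by induction. The face containing $v$ has then become part of the outer face, and the claim follows.

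So the corner graph is $L$-outerplanar. It therefore has treewidth $O(L)$ and pathwidth $O(L\log N)$~\cite{Bod}. For graphs of bounded degree, cutwidth is at most a constant times pathwidth.
\end{proof}

\begin{theorem}\label{thm:td}
The 1-planarity of an $n$-vertex graph with tree-depth $d$ can be tested in time $O(n2^{2^{O(d)}})$.
\end{theorem}

\begin{proof}
Compute $d$, and treat the biconnected components separately. Apply Lemma~\ref{lem:split} until no pair of vertices has more than $2L$ bridges. Each resulting graph is a biconnected minor of the input, so its tree-depth is at most $d$. The pairs with three or more bridges correspond to the bonds in the decomposition into triconnected components, and splitting at one bond leaves the other bonds unchanged. So all the splits can be made in linear time~\cite{HT,GM}, and the resulting graphs have $O(n)$ edges in total.

Reject if one of these graphs violates the size bound of Lemma~\ref{lem:bridges}. Otherwise each has $N=2^{O(d^2)}$ edges, and by Lemma~\ref{lem:td-width} its drawings have width at most $w=O(Ld^2)$. Check in time $N^{O(w)}$ that every set of at most $w$ vertices has at most $b=2Lw^3$ bridges, and reject if not. Finally apply Lemma~\ref{lem:dp}. Both $b$ and $w\log N$ are $2^{O(d)}$.
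\end{proof}

\begin{corollary}
The dependence on $d$ in Theorem~\ref{thm:td} is optimal up to the constant in $O(d)$: if 1-planarity can be tested in time $2^{2^{o(d)}}n^{O(1)}$, then every problem in \NP{} can be solved in time $2^{n^{o(1)}}$.
\end{corollary}

\begin{proof}
Testing 1-planarity is \NP-complete for graphs of bounded pathwidth~\cite{BCE,GKO}, and these graphs have tree-depth $O(\log n)$~\cite{NO}.
\end{proof}

This lower bound does not depend on the recently refuted Exponential Time Hypothesis. It holds, for instance, under the Satisfiability Hypothesis discussed in~\cite{MIT}.

\section{Cyclomatic number}

The \emph{cyclomatic number} of a graph with $n$ vertices, $m$ edges, and $c$ components is $k=m-n+c$; it is also called the feedback edge number. After trivial parts are removed, such a graph is a subdivision of a multigraph with $O(k)$ edges, and an edge that has been subdivided into $\ell$ edges may be crossed $\ell$ times. The kernel of~\cite{BCE} bounds the useful values of $\ell$ by redrawing in a neighborhood of one edge. Firbas~\cite{Fir} instead sorts the lengths and redraws all the paths that lie above a large gap. Both arguments lose at least a constant factor for each edge. We avoid this loss by counting all the crossings at once.

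For a drawing of a multigraph, let $x(e)$ be the number of crossings on edge $e$, where a crossing of $e$ with itself counts twice. Call the drawing \emph{reduced} if no other drawing has a smaller value of $x(e)$ for some edge and a larger value for none. Any drawing can be replaced by a reduced one without increasing any $x(e)$. In a reduced drawing no edge crosses itself, since the loop between the two visits to the crossing could be cut out.

By an \emph{empty} disk or annulus we mean a closed one that contains no vertex, and whose boundary meets the edges transversally and avoids the crossings. Its \emph{strands} are the maximal subarcs of edges that lie in it. Each strand has both ends on the boundary. We first bound the crossings in such regions; the lemma for disks is the usual straightening argument.

\begin{lemma}\label{lem:disk}
In a reduced drawing, two strands of an empty disk cross at most once.
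\end{lemma}

\begin{proof}
Map the disk to a round disk and replace the strands by straight chords, perturbed to avoid triple points. Two chords cross only if their ends alternate around the boundary, and then the original strands also crossed. So no pair gains a crossing, and a pair that crossed more than once would lose one.
\end{proof}

\begin{lemma}\label{lem:annulus}
In a reduced drawing, an empty annulus with $s$ strands contains at most $2s^2$ crossings.
\end{lemma}

\begin{proof}
Call a strand \emph{through} if it joins the two boundary circles, and \emph{returning} otherwise. If some through strand has fewer than $s$ crossings, cut the annulus along a curve running beside it. This leaves an empty disk with fewer than $2s$ strands, and Lemma~\ref{lem:disk} gives the bound. So assume that every through strand has at least $s$ crossings.

Identify the annulus with $(\mathbb R/\mathbb Z)\times[0,3]$. A returning strand $p$ cuts off a disk, which meets the boundary in an interval $I_p$. Redraw $p$ as the semicircle with diameter $I_p$; its radius is less than $1/2$. Redraw each through strand with the same ends, vertically at heights in $[0,1]$ and $[2,3]$, and in between as a line segment whose horizontal displacement is in $[0,1)$. Perturb to remove triple points.

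A returning strand $p$ now crosses another strand $q$ only in two cases. If exactly one end of $q$ is in $I_p$, they cross once. If both ends of $q$ are in $I_p$ but $I_q\not\subset I_p$, they cross twice. In the original drawing, $q$ had to pass between the disk cut off by $p$ and its exterior at least once in the first case, and at least twice in the second. So no returning strand has gained crossings. Two through strands now cross at most once, because their displacements differ by less than one. Hence each through strand now has at most $s-1$ crossings, which is fewer than before.

Since the original drawing was reduced, there are no through strands, and the number of crossings has not changed. It is therefore at most $2\binom s2$.
\end{proof}

The next lemma does not use planarity. Fix an integer $\lambda\ge2$, and cut each edge, at points that are not crossings, into consecutive \emph{pieces}. Each piece has exactly $\lambda$ crossings, except that the last piece of an edge may have fewer. The counting step in the proof is a standard one for 0--1 matrices with a forbidden pattern (compare~\cite{FH}).

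\begin{lemma}\label{lem:pieces}
If a reduced drawing of a multigraph with $m$ edges is cut into $M$ pieces, then at most $2mM$ pairs of pieces cross.
\end{lemma}

\begin{proof}
Let $f$ and $g$ be distinct edges, with pieces $f_1,\dots,f_{M_f}$ and $g_1,\dots,g_{M_g}$ in order. Form a matrix with a one in position $(i,j)$ when $f_i$ crosses $g_j$. We claim that each one is the first or last in its row or in its column.

Suppose that the one at $(i,j)$ is not. Then $f_i$ crosses $g$ at a point $a_1$ that comes before $g_j$ along $g$, and at a point $a_2$ that comes after $g_j$. Likewise $g_j$ crosses $f$ at a point $b_1$ before $f_i$ and at a point $b_2$ after $f_i$. Make two changes simultaneously:
\begin{itemize}
\item replace the part of $f$ from $b_1$ to $b_2$ by the part of $g_j$ between these points;
\item replace the part of $g$ from $a_1$ to $a_2$ by the part of $f_i$ between these points.
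\end{itemize}
The first change frees all of $f_i$ and the second frees all of $g_j$, so no part of the old drawing is used twice. Each of $a_1,a_2,b_1,b_2$ is now visited only once, and is no longer a crossing. No new crossing point appears, and no edge other than $f$ and $g$ gains a crossing. Since $f_i$ is not the last piece of $f$, it has exactly $\lambda$ crossings. So $f$ loses at least $\lambda+2$ crossings, and it takes over at most $\lambda-2$ from $g_j$. The same holds for $g$. This is impossible in a reduced drawing, and the claim follows.

The matrix thus has at most $2(M_f+M_g)$ ones. Summing over all pairs of edges gives at most $2(m-1)M$.
\end{proof}

When $\lambda$ is a large multiple of $m$, Lemma~\ref{lem:pieces} says that a typical piece meets the same few pieces repeatedly. Each repetition forms a short closed curve. We will show that these curves are confined to the neighborhoods of $O(n)$ annuli, much as in the thick--thin decomposition of a hyperbolic surface.

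\begin{theorem}\label{thm:crossings}
A reduced drawing of a multigraph with $n$ vertices and $m$ edges has at most $3076\,nm^2$ crossings.
\end{theorem}

\begin{proof}
Let $X$ be the number of crossings, and cut the edges into pieces with $\lambda=8m$. The number of pieces is $M\le 2X/\lambda+m$.

A \emph{lens} is a simple closed curve made of two arcs with the same two crossing points as ends, where each arc lies within a single piece. If two pieces cross more than once, then they contain a lens: use two of their common points that are consecutive along one of them. A lens passes through at most $2\lambda-4$ crossings other than its two ends. So it meets at most $2\lambda$ pieces, and a curve running just beside it, on either side, crosses the drawing at most $2\lambda$ times. Every lens has vertices on both sides. Otherwise a slight enlargement of one side would be an empty disk with two strands that cross twice, contrary to Lemma~\ref{lem:disk}.

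Choose a maximal family $\mathcal F$ of pairwise disjoint lenses. Fix a vertex $r$, and call the side of a lens that does not contain $r$ its inside. The insides of the lenses in $\mathcal F$ are pairwise nested or disjoint. The sets of vertices that they contain are nonempty and form a laminar family, so there are at most $2n$ distinct such sets. Group the lenses of $\mathcal F$ by these sets. The lenses in a group are nested, and we \emph{mark} the innermost and the outermost. If these two are different, they bound a closed annulus that contains the whole group and no vertex. Let $U$ be the union of the marked lenses and these annuli. Then $U$ contains every lens of $\mathcal F$, and its boundary lies on the marked lenses.

We count three kinds of crossings.
\begin{enumerate}
\item \emph{Crossings on a piece that meets a marked lens.} There are at most $4n$ marked lenses, hence at most $8n\lambda$ such pieces and at most $8n\lambda^2$ such crossings.
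\item \emph{Crossings in one of the annuli.} A slight enlargement of each annulus is an empty annulus whose boundary crosses the drawing at most $4\lambda$ times, so it has at most $2\lambda$ strands. By Lemma~\ref{lem:annulus}, the annuli contain at most $2n\cdot8\lambda^2$ crossings in total.
\item \emph{All other crossings.} Such a crossing is outside $U$, and its two pieces avoid the boundary of $U$, so both are disjoint from $U$. They cross only once, for otherwise they would contain a lens that could be added to $\mathcal F$. By Lemma~\ref{lem:pieces}, there are at most $2mM\le X/2+2m^2$ such crossings.
\end{enumerate}
Thus $X\le 24n\lambda^2+X/2+2m^2$, which gives $X\le 3072\,nm^2+4m^2$.
\end{proof}

\begin{theorem}\label{thm:kernel}
Parameterized by the cyclomatic number $k$, 1-planarity has a kernel with $O(k^4)$ edges that can be computed in linear time.
\end{theorem}

\begin{proof}
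Repeatedly delete vertices of degree at most one, and then delete the components that are cycles. This does not affect 1-planarity. The remaining graph $G$ is a subdivision of a multigraph $H$ of minimum degree at least three. Since $|E(H)|-|V(H)|\le k$ and $2|E(H)|\ge3|V(H)|$, the multigraph $H$ has at most $2k$ vertices and at most $3k$ edges.

Let $\ell(e)$ be the number of edges in the path of $G$ corresponding to an edge $e$ of $H$. Then $G$ is 1-planar if and only if $H$ has a drawing with $x(e)\le\ell(e)$ for all $e$. If there is such a drawing, then there is a reduced one. By Theorem~\ref{thm:crossings} it has at most $3076\cdot2k\cdot9k^2<\beta$ crossings, where $\beta=60000k^3$. So shortening every path with more than $\beta$ edges to exactly $\beta$ edges gives an equivalent graph, and this graph has at most $3k\beta$ edges.
\end{proof}

\begin{theorem}\label{thm:cyclomatic}
The 1-planarity of an $n$-vertex graph with cyclomatic number $k\ge2$ can be tested in time $O(n+2^{O(k^{3/2}\log k)})$.
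\end{theorem}

\begin{proof}
Construct $H$ and $\ell$ as above. Try each of the $2^{O(k\log k)}$ assignments of lengths $\ell'$ satisfying
\[
\min\{3,\ell(e)\}\le\ell'(e)\le\ell(e)
\qquad\text{and}\qquad
\sum_e\ell'(e)\le2\beta+9k .
\]
Each gives a subdivision $G'$ of $H$ that is a simple graph with $N=O(k^3)$ edges. If some $G'$ is 1-planar, then so is the input. Conversely, if the input is 1-planar, take a reduced drawing of $H$ with $x(e)\le\ell(e)$ for all $e$. The assignment $\ell'(e)=\max\{x(e),\min\{3,\ell(e)\}\}$ is among those tried, and it gives a 1-planar $G'$.

The drawings of each component of $G'$ have width at most $w=O(\sqrt N)=O(k^{3/2})$. Any $w$ vertices cut the at most $3k$ paths of $G'$ into at most $3k+w$ subpaths, each lying within one bridge. So Lemma~\ref{lem:dp} applies with $b=3k+w$, and it tests $G'$ in time $2^{O(k^{3/2}\log k)}$.
\end{proof}

A graph is \emph{$r$-planar} if it has a drawing with at most $r$ crossings per edge. Testing this amounts to replacing the limit $\ell(e)$ by $r\ell(e)$, which can again be capped at $\beta$. We obtain the following improvement of the corresponding results in~\cite{GKO,Fir}.

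\begin{corollary}
For every $r\ge1$, $r$-planarity has a kernel with $O(k^4)$ edges and can be tested in time $O(n+2^{O(k^{3/2}\log k)})$, with constants that do not depend on $r$.
\end{corollary}

Every multigraph with $m$ edges has a drawing with $O(m)$ crossings per edge, so one might hope to shorten all paths to length $O(k)$ and obtain a quadratic kernel. This is not possible, as we prove in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
For infinitely many $k$ there is a 1-planar graph with cyclomatic number $k$ that contains a path of degree two vertices with the following property: any shortening of this path that preserves 1-planarity leaves it with $\Omega(k^2/\log k)$ edges.
\end{theorem}

Subdivided complete graphs show that $\Omega(k^2)$ crossings can be necessary in total. We do not know whether $O(k^2)$ always suffice. If they do, the proofs above would give a kernel of size $O(k^3)$ and a running time of $O(n+2^{O(k\log k)})$.

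{\raggedright
}

\appendix

\section{Proof of Lemma~\ref{lem:dp}}\label{app:dp}

Dynamic programming over partial face boundaries is a standard method for embedding problems; see for example~\cite{KMR}. Here the crossing pairs have to be chosen along with the embedding.

Let $G$ have $n\le N+1$ vertices, and call its $2N$ edge ends \emph{darts}. A \emph{scheme} is a pair of permutations $\sigma,\alpha$ of the darts with two properties. First, $\sigma$ maps each dart to a dart at the same vertex. Second, each cycle of $\alpha$ consists either of the two darts of one edge, or of the four darts of two edges that are not uncrossable, with the darts of each edge in opposite positions. The cycles of $\alpha$ represent the items. Writing $c(\cdot)$ for the number of cycles, call a scheme \emph{valid} if
\[
c(\sigma)=n\qquad\text{and}\qquad c(\alpha)+c(\alpha\sigma)=2N+2-n .
\]
The first condition makes $(\sigma,\alpha)$ a rotation system for the connected bipartite multigraph whose nodes are the vertices and items, and whose edges are the darts. Its faces correspond to the cycles of $\alpha\sigma$, so by Euler's formula the second condition says that it is planar. Hence every valid scheme gives a 1-planar drawing, and every 1-planar drawing gives a valid scheme.

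We build a scheme one item at a time. A \emph{partial scheme} consists of the set $A$ of darts in the items chosen so far, the restriction of $\alpha$ to $A$, and a partial injection $\sigma$. Every dart in $A$ has both an image and a preimage under $\sigma$, and every specified pair $\sigma(y)=z$ has at least one member in $A$. The pair is \emph{open} if it has exactly one. A step adds a new item and chooses the missing images and preimages of its darts, which can be done in $N^{O(1)}$ ways.

Let $S(A)$ be the set of vertices that have darts both in and outside $A$. We keep only the partial schemes with at most $w$ open pairs and with $|S(A)|\le w$. If $G$ has a drawing of width at most $w$, then its scheme can be built within these limits. Indeed, the open pairs are the corners joining a prefix of the items to the rest, and each vertex in $S(A)$ has such a corner.

The \emph{signature} of a partial scheme records:
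\begin{itemize}
\item the set $A$;
\item for each dart $y\notin A$ whose image is specified, the first dart outside $A$ in the sequence $\sigma(y),\sigma^2(y),\dots$, and the first dart outside $A$ in the sequence $\sigma(y),\alpha\sigma(y),\sigma\alpha\sigma(y),\dots$;
\item the numbers of cycles of $\sigma$, $\alpha$, and $\alpha\sigma$ that are contained in $A$.
\end{itemize}
Both sequences do leave $A$, by injectivity. The signature determines which darts outside $A$ still need an image or a preimage. Together with the later choices, it also determines all the cycles of $\sigma$, $\alpha$, and $\alpha\sigma$ that are not contained in $A$, apart from their passages through $A$. So partial schemes with the same signature have the same valid completions within the limits, and it suffices to keep one for each signature.

The set $A$ contains both darts of an edge or neither, and at a vertex outside $S(A)$ it contains all the darts or none. It is therefore a union of bridges of $S(A)$, and there are at most $(n+1)^w2^b$ possibilities for it. There are $N^{O(w)}$ possibilities for the rest of the signature. Generating the reachable signatures in order of increasing $|A|$ takes time $2^bN^{O(w)}$, and we accept if we reach a valid scheme. \qed

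\section{Long paths}\label{app:lower}

In this section we prove Theorem~\ref{thm:lower}. We construct a graph $H$ with a limit on the number of crossings of each edge, in which one edge $f$ is forced to zigzag across many others. We then convert it to an instance of 1-planarity.

\subsection{Construction}

Let $t=2^q$ with $q\ge1$, and fix a rectangle. All the vertices placed on its boundary below are distinct. They are joined in order by a cycle, and each is also joined to a hub outside the rectangle. The edges of this wheel have limit zero.

Across the rectangle we place $t$ \emph{walls}, numbered from top to bottom. For odd $i$, wall $i$ has a vertex $z_i$ joined to four consecutive vertices on the left side by a \emph{fan} of four edges, and to one vertex on the right side by an edge called its \emph{door}. For even $i$, left and right are exchanged. Fan edges have limit one.

The remaining edges are \emph{travelers}, of three kinds.
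\begin{itemize}
\item There are $qt$ \emph{central} edges from the top side to the bottom side, each with limit $3t$.
\item There is one more edge $f$ from the top side to the bottom side, whose limit is as large as needed.
\item For each $0\le j\le q$, partition the walls into intervals of $2^j$ consecutive walls. For each interval, and for each of the left and right sides, there is a group of $7\cdot2^j$ edges of \emph{level} $j$, each with limit $3\cdot2^j$. Such an edge has both ends on that side, one just above the interval and one just below it.
\end{itemize}
Order the ends so that no two travelers have alternating ends. In particular, on each side the group for an interval is nested inside the groups for larger intervals that contain it. A traveler \emph{spans} a wall if the wall separates its ends. The limit of a door is one less than the number of travelers that span its wall. Altogether $H$ has $\Theta(qt)$ edges.

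The limits can be met. Draw the travelers other than $f$ without crossing each other, each passing once through the door of every wall that it spans. Let $f$ run down the middle. At each wall it follows the door to $z_i$, passes around $z_i$ through the fan, and follows the door back. Then a traveler other than $f$ has at most three crossings for each wall that it spans.

\subsection{Forcing the zigzag}

\begin{lemma}\label{lem:zigzag}
In every drawing of $H$ that meets the limits, $x(f)\ge qt(t-1)$.
\end{lemma}

\begin{proof}
We may assume that the drawing is reduced. The wheel is uncrossed and 3-connected, so its faces are its triangles and the face bounded by its rim. The walls and travelers are not attached within a single triangle, so they all lie in the rim face, which we identify with the rectangle.

Fix a wall $i$; by symmetry, suppose that $i$ is odd. A traveler that spans it must cross either the door or all four fan edges. Because of the limit on the door, some traveler $y$ crosses all four fan edges. This exhausts their limits, so every other spanning traveler crosses the door exactly once, and the wall has no further crossings. It follows that if a left edge $h\ne y$ spans the wall, then the fan lies in the region that $h$ cuts off along the left side. If the ends of $y$ are outside this region, then $y$ must cross $h$.

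Now $y$ is not a left edge of level zero, because such an edge has limit three. It is not a left edge of level $j\ge1$, because it would cross all $7\cdot2^{j-1}>3\cdot2^j$ left edges of level $j-1$ that span the wall. It is not a right or central edge, because it would cross all $7t>3t$ left edges of level $q$. So $y=f$.

Thus $f$ passes through every wall exactly once, by its fan. The walls are disjoint, so $f$ meets them in order. Each central edge crosses every wall once, at its door, so it has the odd fans on its left and the even fans on its right. Therefore $f$ crosses each of the $qt$ central edges at least $t-1$ times.
\end{proof}

\subsection{Removing the limits}

We simulate an uncrossable edge by a copy of $K_6$, an idea of Grigoriev and Bodlaender~\cite{GB}.

\begin{lemma}\label{lem:k6}
In any 1-planar drawing of $K_6$, the crossed edges form a connected spanning subgraph.
\end{lemma}

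\begin{proof}
Otherwise there is a set $A$ of one, two, or three vertices such that all the edges leaving $A$ are uncrossed. If $|A|=3$, these edges form a plane $K_{3,3}$. If $|A|=2$, they form a plane $K_{2,4}$ in which two of the other four vertices share no face, so the edge between those two cannot be drawn. If $|A|=1$, the other edges are drawn in a disk with the other five vertices on its boundary, and each diagonal of this pentagon is crossed at least twice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Replace each edge of $H$ that has a positive limit $\ell$ by a path of $\ell$ edges. Replace each edge of limit zero by a copy of $K_6$ on its two ends and four new vertices. The resulting graph has cyclomatic number $k=\Theta(qt)$. It is 1-planar, because $K_6$ has a 1-planar drawing with two vertices on a common face, which can be placed along an uncrossed edge.

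Suppose that it remains 1-planar when the path for $f$ is shortened to $\ell$ edges. By Lemma~\ref{lem:k6}, each copy of $K_6$ contains a curve between its two original vertices that nothing outside that copy can cross. Using these curves for the edges of the wheel gives a drawing of $H$ that meets the limits and has $x(f)\le\ell$. By Lemma~\ref{lem:zigzag}, $\ell\ge qt(t-1)=\Omega(k^2/\log k)$.
\end{proof}

\end{document}
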